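# A SHORT PROOF OF THE TAIL THEOREM FOR THE AFFINE RECURSION IN THE CRITICAL CASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be the invariant Radon measure of the chain $X_n=A_nX_{n-1}+B_n$ on $\mathbb R$, where $\mathbb E\log A_1=0$. Buraczewski proved that $\nu$ behaves like $C_\pm\,dx/|x|$ at $\pm\infty$. We give a short proof under the weaker hypotheses of Brofferio and Buraczewski. The measure $\nu$ is the potential of an expanding affine recursion, and its tail is obtained from Blackwell's renewal theorem. The proof also expresses $C_\pm$ in terms of two independent perpetuities.

## 1. Introduction

Let $(B_n,A_n)$, $n\ge1$, be i.i.d. pairs with law $\mu$ on $\mathbb R\times\mathbb R^+$, where $\mathbb R^+=(0,\infty)$. The subject of this note is the Markov chain

$$X_n=A_nX_{n-1}+B_n.$$

When $\mathbb E\log A_1<0$, the chain has, under standard assumptions, a stationary law with a power tail (Kesten [11], Goldie [8]). In the critical case $\mathbb E\log A_1=0$, Babillot, Bougerol and Elie [1] found an infinite invariant Radon measure $\nu$, unique up to a factor, and described its tail up to a slowly varying function. Buraczewski ([4], Theorem 2.2) removed this function: for $0<\alpha<\beta$,

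$$\nu((\alpha x,\beta x])\to C_+\log(\beta/\alpha)\qquad\text{as }x\to+\infty,\tag{1.1}$$

and likewise at $-\infty$. He assumed that $A_1$, $A_1^{-1}$ and $|B_1|$ have a finite moment of some positive order, that the law of $A_1$ is spread out, and that the support of $\mu$ generates the affine group as a closed semigroup.

The proofs of (1.1) known to us first bound the growth of $\nu$ and then analyze a Poisson equation for the centered random walk with steps $-\log A_n$. In [4] this equation is solved with the potential kernel of Port and Stone [15]. Brofferio, Buraczewski and Damek [3] extended that potential theory, dropped the spread-out and support conditions, and showed that the limit is nondegenerate. Brofferio and Buraczewski [2] needed only logarithmic moments and treated all asymptotically linear recursions. They derive the preliminary bounds from a renewal theorem on the affine group, and reduce the Poisson equation to a renewal equation by a method of Durrett and Liggett [5]; see also Kolesko [12]. The recent two-sided bounds for positive matrices in [9] also start from a Poisson equation.

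Our purpose is to prove (1.1), for the affine recursion and under the hypotheses of [2], with no Poisson equation and no preliminary estimate of $\nu$. We write $\nu$ as the expected occupation measure of another affine recursion $\{Y_k\}$, whose multipliers are at least $1$. Such a chain equals $e^{H_k}$ times a convergent sequence, where $\{H_k\}$ is a renewal process. Thus (1.1) becomes a small perturbation of Blackwell's theorem. Apart from textbook facts on random walks, we quote only the uniqueness of $\nu$.

Several ingredients are borrowed. The construction of $\nu$ from descending ladder times is that of [1], and the logarithmic moments at these times go back to Grincevičius [10] and Élie [6]. The combination of this construction with the duality lemma appears in [3], where it gives upper bounds and the nondegeneracy of the limit. For the reflected random walk, duality and the renewal theorem already give the exact tail ([2], Theorem 1.3). The step we have not found in earlier work is to read the dual sum as the potential of an expanding recursion and to compute the limit directly from it. That computation is in the spirit of nonlinear renewal theory [14] and of Korshunov's renewal theorem for transient chains [13], but uses neither.

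Section 2 states the theorem and proves the duality lemma. Section 3 treats expanding recursions, and Section 4 completes the proof.

## 2. The affine recursion in the critical case

### 2.1. Main theorem

We identify $(b,a)\in\mathbb R\times\mathbb R^+$ with the map $x\mapsto ax+b$. These maps form a group $G$ under composition. With $g_n=(B_n,A_n)$ we have $X_n=g_n\cdots g_1X_0$. A measure $\nu$ on $\mathbb R$ is *invariant* if

$$\int_G\int_{\mathbb R}f(gx)\,\nu(dx)\,\mu(dg)=\nu(f)$$

for all Borel $f\ge0$. Writing $(B,A)$ for $(B_1,A_1)$, we assume that

$$\mathbb E\log A=0,\qquad \mathbb P[A=1]<1;\tag{2.1}$$

$$\mathbb P[Ax+B=x]<1\qquad\text{for all }x\in\mathbb R;\tag{2.2}$$

$$\mathbb E\big[(|\log A|+\log^+|B|)^{2+\delta}\big]<\infty\qquad\text{for some }\delta>0.\tag{2.3}$$

**Theorem 2.1** ([1]). *Under (2.1)–(2.3) there is a nonzero invariant Radon measure $\nu$, and it is unique up to a positive factor.*

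Only the uniqueness will be used. A random variable is *nonarithmetic* if there is no $d>0$ such that it lies in $d\mathbb Z$ a.s.

**Theorem 2.2.** *Assume (2.1)–(2.3), and let $\log A$ be nonarithmetic. Then there are constants $C_+,C_-\ge0$, not both zero, such that for all $0<\alpha<\beta$*

$$\lim_{x\to+\infty}\nu((\alpha x,\beta x])=C_+\log(\beta/\alpha),\qquad \lim_{x\to-\infty}\nu((\beta x,\alpha x])=C_-\log(\beta/\alpha).$$

*The constant $C_+$ (resp. $C_-$) is positive if and only if $\operatorname{supp}\nu$ is unbounded above (resp. below). In particular, both are positive if the closed semigroup generated by $\operatorname{supp}\mu$ is $G$.*

Conditions (2.1)–(2.3) are among the hypotheses of [4], and a spread-out law is nonarithmetic. Hence this statement contains Theorem 2.2 of [4].

### 2.2. Plan of the proof

Put $S_0=0$, $S_n=\log(A_1\cdots A_n)$ and

$$L=\inf\{n\ge1:S_n<0\},\qquad T=\inf\{n\ge1:S_n\ge0\}.$$

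By (2.1) the walk oscillates, so $L$ and $T$ are a.s. finite ([7], Section XII.2). Consider the two random maps

$$(Q,M)=g_L\cdots g_1,\qquad (b,a)=g_1\cdots g_T.\tag{2.4}$$

Note the opposite orders of composition. We have $M=e^{S_L}<1$ and $a=e^{S_T}\ge1$. Let $h_1,h_2,\dots$ be independent copies of $(b,a)$. Empty products are equal to the identity.

The *renewal measure* of a random variable $\xi\ge0$ is $\sum_{k\ge0}\mathbb P[\xi_1+\dots+\xi_k\in\cdot\,]$, where the $\xi_i$ are independent copies of $\xi$. The following is Feller's duality lemma ([7], Section XII.2), in the group form used in [3].

**Lemma 2.3.** *For every Borel function $f\ge0$ on $G$,*

$$\mathbb E\sum_{n=0}^{L-1}f(g_n\cdots g_1)=\sum_{k=0}^\infty\mathbb E f(h_k\cdots h_1).\tag{2.5}$$

*Moreover, $U_\tau=\sum_{n\ge0}\mathbb P[|S_n|\in\cdot\,,\ \tau>n]$ is the renewal measure of $S_T$ when $\tau=L$, and of $-S_L$ when $\tau=T$.*

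*Proof.* Reversing the order of $g_1,\dots,g_n$ preserves their joint law, so

$$\mathbb E[f(g_n\cdots g_1);\,L>n]=\mathbb E[f(g_1\cdots g_n);\ S_n\ge S_j\text{ for all }0\le j<n].$$

The event on the right says that $n$ is one of the times $T_0=0$, $T_k=\inf\{i>T_{k-1}:S_i\ge S_{T_{k-1}}\}$. Summing over $n$ gives $\sum_k\mathbb Ef(g_1\cdots g_{T_k})$. By the strong Markov property, $g_1\cdots g_{T_k}$ is a product of $k$ independent copies of $(b,a)$, so it has the law of $h_k\cdots h_1$. This proves (2.5) and, as a special case, the claim about $U_L$.

The same reversal turns $\{T>n\}$ into $\{S_n<S_j\text{ for all }0\le j<n\}$. Summing over the strict descending ladder times gives the claim about $U_T$. $\square$

The contraction $(Q,M)$ has a stationary law, and $\nu$ is the occupation measure before time $L$ of the chain $\{X_n\}$ started from this law. By (2.5), $\nu$ is then the total occupation measure of the chain driven by the expanding maps $h_k$. We study such chains first.

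## 3. Expanding recursions

### 3.1. Classical results

Let $U$ be the renewal measure of a random variable $\xi\ge0$ with $\mathbb P[\xi>0]>0$, and let $J$ be a bounded interval of length $|J|$. Then

$$\sup_{t\in\mathbb R}U(t+J)<\infty.\tag{3.1}$$

If $\xi$ is also nonarithmetic and integrable, Blackwell's theorem states that

$$\lim_{t\to+\infty}U(t+J)=|J|/\mathbb E\xi.\tag{3.2}$$

Both facts are in [7], Section XI.1.

Next, let $(Q_k,M_k)$ be i.i.d. with $0<M_1\le1$, $\mathbb P[M_1<1]>0$ and $\mathbb E\log^+|Q_1|<\infty$. Then

$$\sum_{k\ge1}M_1\cdots M_{k-1}Q_k\quad\text{converges a.s.}\tag{3.3}$$

Indeed, the products decay at least exponentially by the law of large numbers, while $\log^+|Q_k|=o(k)$ by the Borel–Cantelli lemma.

### 3.2. Behavior at infinity

In this subsection $h_k=(b_k,a_k)$ is any i.i.d. sequence in $G$ such that

$$a_1\ge1,\qquad m=\mathbb E\log a_1<\infty,\qquad \mathbb E\log^+|b_1|<\infty;\tag{3.4}$$

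$$\log a_1\text{ is nonarithmetic},\qquad \mathbb P[h_1y=y]<1\ \text{ for all }y\in\mathbb R.\tag{3.5}$$

In particular $m>0$. Put $H_k=\log(a_1\cdots a_k)$. The chain $Y^y_k=h_k\cdots h_1y$ can be written as

$$Y_k^y=e^{H_k}(y+V_k),\qquad V_k=\sum_{j=1}^ke^{-H_j}b_j.\tag{3.6}$$

By (3.3), $V_k$ converges a.s. to a finite limit $V$. Consequently,

$$e^{H_n}(y+V)=Y^y_n+V^{(n)},\tag{3.7}$$

where $V^{(n)}=\sum_{j>n}e^{H_n-H_j}b_j$ has the law of $V$ and is independent of $h_1,\dots,h_n$. Denote the potential kernel of the chain by

$$K(y,J)=\sum_{k\ge0}\mathbb P[Y_k^y\in J].$$

**Theorem 3.1.** *Let $W$ be a real random variable independent of $\{h_k\}$, and put $\rho(J)=\mathbb EK(W,J)$. Then $\rho$ is a Radon measure, $W+V\ne0$ a.s., and for every interval $I$ with endpoints $0<\alpha<\beta$,*

$$\lim_{x\to+\infty}\rho(xI)=\frac{\mathbb P[W+V>0]}{m}\,\log(\beta/\alpha).\tag{3.8}$$

*The limit is positive if and only if $\operatorname{supp}\rho$ is unbounded above.*

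The proof needs one uniform bound.

**Lemma 3.2.** *For every $c\ge1$ there is $C<\infty$ such that $K(y,J)\le C$ for all $y\in\mathbb R$ and all Borel sets $J$ satisfying*

$$1+|z'|\le c\,(1+|z|)\qquad\text{for all }z,z'\in J.\tag{3.9}$$

*Proof.* We first show that there is $\eta>0$ such that

$$\mathbb P\big[|z+V|>\eta(1+|z|)\big]\ge2\eta\qquad\text{for all }z\in\mathbb R.\tag{3.10}$$

Otherwise $(z_j+V)/(1+|z_j|)\to0$ in probability for some sequence $\{z_j\}$. This sequence is bounded, because the ratio tends to $\pm1$ when $z_j\to\pm\infty$. So $V=-z$ a.s. for a limit point $z$. Then (3.7) with $n=1$ and $y=z$ gives $h_1z=z$ a.s., contrary to (3.5).

Choose $n$ so large that, with probability at least $1-\eta$,

$$ce^{-H_k}+|V-V_k|\le\eta\qquad\text{for all }k\ge n.\tag{3.11}$$

Let $z\in J$. With probability at least $\eta$, the events in (3.10) and (3.11) both occur. In that case, for all $k\ge n$,

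$$|z+V_k|>\big(\eta-|V-V_k|\big)(1+|z|)\ge ce^{-H_k}(1+|z|).$$

By (3.6) this means $|Y_k^z|>c(1+|z|)$, so $Y^z_k\notin J$.

Thus, from any point of $J$, the chain makes at most $n$ visits to $J$ with probability at least $\eta$. Let $N$ be the number of visits from an arbitrary starting point $y$. The strong Markov property at visit number $jn+1$ gives

$$\mathbb P[N>(j+1)n]\le(1-\eta)\,\mathbb P[N>jn],\qquad j\ge0.$$

Hence $K(y,J)=\mathbb EN\le n/\eta$. $\square$

*Proof of Theorem 3.1.* Write $Y_k=Y_k^W$. Every compact set satisfies (3.9) for some $c$. So $\rho$ is a Radon measure, and therefore $|Y_k|\to\infty$ a.s. It follows that $\mathbb P[|Y_n|>|V^{(n)}|]\to1$. By (3.7),

$$W+V\neq0\ \text{ a.s.}\qquad\text{and}\qquad\mathbb P[Y_n>0]\to\mathbb P[W+V>0].\tag{3.12}$$

We compare $K$ with the kernel $K_0(y,J)=\sum_{k\ge0}\mathbb P[e^{H_k}y\in J]$. The sets $xI$, $x>0$, satisfy (3.9) with $c=\beta/\alpha$. By Lemma 3.2 and (3.1), there is a constant $C$ which bounds $K(y,xI)$ and $K_0(y,xI)$ for all $y\in\mathbb R$ and $x>0$. For small $\varepsilon>0$ put

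$$I^-=\Big(\frac{\alpha}{1-\varepsilon},\frac{\beta}{1+\varepsilon}\Big),\qquad I^+=\Big[\frac{\alpha}{1+\varepsilon},\frac{\beta}{1-\varepsilon}\Big],\qquad \ell^\pm=\log\frac\beta\alpha\pm\log\frac{1+\varepsilon}{1-\varepsilon}.$$

By (3.1) and (3.2), $K_0(y,xI^\pm)$ is bounded in $(y,x)$, and for each $y$

$$\lim_{x\to+\infty}K_0(y,xI^\pm)=\mathbf 1_{\{y>0\}}\,\ell^\pm/m.\tag{3.13}$$

Given $y$, consider the stopping time $\tau=\inf\{k:|V_k|>\varepsilon|y|\}$, and let $p(y)=\mathbb P[\tau<\infty]$. Since $\sup_k|V_k|<\infty$ a.s., $p(y)\to0$ as $|y|\to\infty$. For $k<\tau$, (3.6) shows that $Y^y_k$ equals $e^{H_k}y$ times a factor in $[1-\varepsilon,1+\varepsilon]$. So for these $k$,

$$e^{H_k}y\in xI^-\ \Longrightarrow\ Y_k^y\in xI\ \Longrightarrow\ e^{H_k}y\in xI^+.$$

By the strong Markov property, the times $k\ge\tau$ contribute at most $Cp(y)$ to $K(y,xI)$. Since $I^-\subset I$, the same holds for $K_0(y,xI^-)$. Therefore

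$$K_0(y,xI^-)-Cp(y)\le K(y,xI)\le K_0(y,xI^+)+Cp(y).\tag{3.14}$$

For every $n$, the Markov property gives

$$\rho(xI)=\sum_{k<n}\mathbb P[Y_k\in xI]+\mathbb EK(Y_n,xI).$$

The finite sum tends to $0$ as $x\to+\infty$. By (3.13), (3.14) and bounded convergence, all limit points of $\rho(xI)$ lie between

$$\frac{\ell^-}{m}\,\mathbb P[Y_n>0]-C\,\mathbb Ep(Y_n)\qquad\text{and}\qquad\frac{\ell^+}{m}\,\mathbb P[Y_n>0]+C\,\mathbb Ep(Y_n).$$

Let $n\to\infty$, using (3.12) and $|Y_n|\to\infty$, and then let $\varepsilon\to0$. This proves (3.8).

Finally, suppose that $\operatorname{supp}\rho$ is unbounded above. Choose $r$ with $\mathbb P[V>-r]>0$, and then $n$ with $\mathbb P[Y_n>r]>0$. By (3.7),

$$\mathbb P[W+V>0]\ge\mathbb P[Y_n>r]\,\mathbb P[V>-r]>0.$$

The converse is immediate from (3.8). $\square$

## 4. Proof of Theorem 2.2

We return to the maps $(Q,M)$ and $(b,a)$ of (2.4). The next two lemmas show that $(b,a)$ satisfies (3.4) and (3.5), and that (3.3) applies to $(Q,M)$.

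**Lemma 4.1.** *The variables $\log a$, $\log^+|b|$ and $\log^+|Q|$ are integrable.*

*Proof.* Composing the maps, we find

$$a=e^{S_{T-1}}A_T,\qquad b=\sum_{n=1}^Te^{S_{n-1}}B_n,\qquad Q=e^{S_L}\sum_{n=1}^Le^{-S_{n-1}}\frac{B_n}{A_n}.$$

Put $Z_n=A_n+|B_n|+|B_n|/A_n$. We have $S_{n-1}\le0$ for $n\le T$, $S_{n-1}\ge0$ for $n\le L$, and $S_L<0$. So each of $a$, $|b|$, $|Q|$ is at most

$$R_\tau=\sum_{n=1}^\tau e^{-|S_{n-1}|}Z_n,$$

with $\tau=T$ or $\tau=L$.

The function $\log(1+u)$ is subadditive on $[0,\infty)$, and $Z_n$ is independent of $(S_{n-1},\mathbf 1_{\{\tau\ge n\}})$. By Lemma 2.3, $U_\tau$ is a renewal measure, and it satisfies (3.1) because $-S_L>0$ and $\mathbb P[S_T>0]\ge\mathbb P[A>1]>0$. Hence

$$\mathbb E\log(1+R_\tau)\le\int_{[0,\infty)}\mathbb E\log(1+e^{-s}Z_1)\,U_\tau(ds)\le C\,\mathbb E\sum_{j\ge0}\log(1+e^{-j}Z_1).$$

Let $\Lambda=\log(1+Z_1)$. In the last sum, the terms with $j<\Lambda$ are at most $\Lambda$, and the others are at most $e^{\Lambda-j}$. The sum is thus at most $\Lambda(\Lambda+1)+2$, which is integrable by (2.3). $\square$

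**Lemma 4.2.** *Let $\Gamma$ be a closed subgroup of $G$. If $(b,a)\in\Gamma$ a.s., then $g_1\in\Gamma$ a.s. Consequently, $\log a$ is nonarithmetic and $\mathbb P[ay+b=y]<1$ for all $y$.*

*Proof.* If $A_1\ge1$, then $T=1$ and $(b,a)=g_1$. So, almost surely, every $g_j$ with $A_j\ge1$ belongs to $\Gamma$. Fix $q>1$ with $\mathbb P[A\ge q]>0$, and consider the event

$$\{g_1\notin\Gamma,\ A_1\ge q^{-n},\ A_2\ge q,\dots,A_{n+1}\ge q\}.$$

On this event $T\le n+1$ and, almost surely, $g_2,\dots,g_{n+1}\in\Gamma$, whence $g_1\cdots g_T\notin\Gamma$. The event is therefore null. By independence, $\mathbb P[g_1\notin\Gamma,\ A_1\ge q^{-n}]=0$ for every $n$, which proves the first claim.

For the second, take for $\Gamma$ the group of maps with multiplier in $e^{d\mathbb Z}$, or the stabilizer of $y$. $\square$

*Proof of Theorem 2.2.* Let $(Q_k,M_k)$ be independent copies of $(Q,M)$, independent also of $\{g_n\}$ and $\{h_k\}$. By Lemma 4.1 and (3.3), the series

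$$W=\sum_{k\ge1}M_1\cdots M_{k-1}Q_k$$

converges a.s., and $MW+Q$ has the law of $W$. Start the chain $\{X_n\}$ at $X_0=W$ and define, for Borel $f\ge0$,

$$\rho(f)=\mathbb E\sum_{n=0}^{L-1}f(X_n).$$

This measure is nonzero. Since $g_{n+1}$ is independent of $(X_n,\mathbf 1_{\{L>n\}})$, and $X_L=MW+Q$ has the law of $X_0$,

$$\int_G\int_{\mathbb R}f(gx)\,\rho(dx)\,\mu(dg)=\mathbb E\sum_{n=1}^{L}f(X_n)=\rho(f).$$

So $\rho$ is invariant.

On the other hand, conditioning on $W$ and applying (2.5) gives

$$\rho(f)=\sum_{k\ge0}\mathbb Ef(h_k\cdots h_1W).$$

By Lemmas 4.1 and 4.2, the maps $h_k$ satisfy (3.4) and (3.5) with $m=\mathbb ES_T$. Thus $\rho$ is the measure of Theorem 3.1. In particular it is a Radon measure, and Theorem 2.1 gives $\nu=\kappa\rho$ for some $\kappa>0$.

Apply Theorem 3.1 with $I=(\alpha,\beta]$. Then apply it with $I=[\alpha,\beta)$ after changing the signs of $W$ and of all the $b_k$, which reflects $\rho$ and changes the sign of $V$. We obtain the two limits of Theorem 2.2, with

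$$C_+=\kappa\,\frac{\mathbb P[W+V>0]}{\mathbb ES_T},\qquad C_-=\kappa\,\frac{\mathbb P[W+V<0]}{\mathbb ES_T},\tag{4.1}$$

together with the criterion for positivity. Since $W+V\ne0$ a.s., we have $C_++C_-=\kappa/\mathbb ES_T>0$.

It remains to check the last assertion. By invariance and continuity, each element of $\operatorname{supp}\mu$ maps $\operatorname{supp}\nu$ into itself, and hence so does each element of the closed semigroup they generate. If that semigroup is $G$, then $\operatorname{supp}\nu=\mathbb R$, and both constants are positive. $\square$

**Remark 4.3.** The extra exponent $\delta$ in (2.3) was used only through the uniqueness in Theorem 2.1. If (2.3) holds with $\delta=0$, the proof still shows that $\rho$ is an invariant Radon measure whose tails are given by (4.1) with $\kappa=1$.
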